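\documentclass[twoside,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{remark1}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\arctanh}{\operatorname{arctanh}}

\begin{document}

\title[Large deviation principle for macroscopic interfaces]
{A large deviation principle for macroscopic interfaces in the Glauber--Kac dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

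\begin{abstract}
We consider Ising spins on a circle, with a Kac interaction of range $\g^{-1}$ and Glauber dynamics, and we observe the magnetization after a diffusive rescaling with a second small parameter $\e$. We prove that the stationary process satisfies a large deviation principle in the joint limit $\g,\e\to0$. The rate function is explicit: each interface pays its free energy once, plus its kinetic energy. The only condition on the scales is $\g\ln\e^{-1}\to0$, and we show that it is necessary. Earlier work gave bounds in terms of an $\e$-dependent functional, for $\e^{-1}$ a small power of $|\ln\g|$. We also treat deterministic initial data in a polynomial range, and we obtain the exact exponential cost of displacing an interface.
\end{abstract}

\maketitle

\section{Introduction}

In one dimension there is no curvature to drive the boundary between two phases of a ferromagnet. With small probability, thermal noise still displaces it, or creates new boundaries. We compute the exponential order of this probability for an arbitrary macroscopic history, starting from the Ising model with a Kac potential and Glauber dynamics. This model has three scales. As the interaction range $\g^{-1}$ diverges, the magnetization follows a nonlocal mesoscopic equation \cite{DOPT}, whose large deviations on bounded domains were found by Comets \cite{comets}. A further diffusive rescaling, with parameter $\e$, makes the interfaces sharp \cite{DOPT,KS}.

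The joint limit was taken up by Birmpa, Dirr and Tsagkarogiannis \cite{BDT}. For $\e=|\ln\g|^{-a}$ with $a$ small, their main theorem bounds $\g\ln P$ from above and below by infima of Comets' functional on the $\e$-dependent domain. The minimum of that functional over displacements of one interface is found in \cite{BT}, following De Masi, Dirr and Presutti \cite{ddp}. A large deviation principle stated in the limit is left open in \cite{BDT}. Later, Bertini, Butt\`a and Pisante \cite{BBP} computed the sharp interface limit of Comets' functional along well prepared sequences converging to smooth interfaces, in any dimension. They list nucleations and the joint limit for the microscopic dynamics as open problems.

Here we prove the large deviation principle in one dimension, for all paths, with any number of nucleations and with interfaces of any multiplicity. It holds whenever $\e\to0$ and $\e^{-1}=e^{o(1/\g)}$, and it is false outside this range. Two difficulties arise for such small $\e$. First, a coarse-graining of the whole space-time domain has far too much entropy. Second, a front moves at mesoscopic speed $\e$, so we must exclude any spontaneous drift of that size, although $\e$ may be smaller than every power of $\g$. We use reversibility for the upper bound, and monotonicity with a reflection symmetry for the lower bound.

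The form of the rate function was expected from the Allen--Cahn action, whose sharp interface limit is studied in \cite{KORV,KRT,WT,MR}; higher multiplicities are the subject of \cite{WT}. For the stochastic Allen--Cahn equation in dimensions two and three, an upper bound in a joint limit is proved in \cite{BBP0}. Typical fluctuations of a front in the one dimensional equation are analyzed in \cite{BDP,Fun,XZZ}, and the entropy of fronts in exponentially long systems in \cite{OWW}. We borrow the multi-instanton picture and the definition of centers from \cite{ddp}, and the pairing of forward and backward martingales from Lyons and Zheng \cite{LZ}. The use of a coupling and a symmetry to rule out a drift goes back to Brassesco, De Masi and Presutti \cite{BDP}.

\section{The model and preliminary results}

\subsection{The microscopic model}
The macroscopic domain is $\mathbb T\times[0,T]$, with $\mathbb T=\R/L\mathbb Z$. Let $\e=\e(\g)\to0$ be such that $N=L/(\g\e)$ is an integer. The spins $\s(x)=\pm1$ sit at the $N$ sites of $\mathcal S_\g=\g\mathbb Z/\e^{-1}L\mathbb Z$. We also view $\s$ as a periodic function on $\R$, constant on the cell of length $\g$ centered at each site. Unless otherwise stated we assume
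\begin{equation}\label{H}
\lim_{\g\to0}\g\ln\e^{-1}=0 .
\end{equation}
As in \cite{BT}, $\beta>1$, and $J\in C^2(\R)$ is even and nonincreasing on $[0,\infty)$, with support $[-1,1]$ and integral one. The local field and the flip rates are
\[
h_\s(r)=\g\sum_{y\in\g\mathbb Z}J(r-y)\s(y),\qquad
c(x,\s)=\tfrac12\big(1-\s(x)\tanh\beta h^x_\s\big),
\]
where $h^x_\s=h_\s(x)-\g J(0)\s(x)$. These are the rates of \cite{BDT}. The generator is $\mathcal Lf=\sum_xc(x,\cdot)\nabla_xf$, with $\nabla_xf(\s)=f(\s^x)-f(\s)$ and $\s^x$ obtained by flipping the spin at $x$. It is reversible for the Gibbs measure $\mu$ with energy $-\frac\g2\sum_{x\ne y}J(x-y)\s(x)\s(y)$. We write $P_\mu$ for the law of the stationary process and $P_\s$ for the law of the process started at $\s$.

To construct the process, give each site a Poisson clock of rate one. When it rings, the spin is set to $+1$ if an independent uniform variable is less than $\frac12(1+\tanh\beta h^x_\s)$, and to $-1$ otherwise.

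\subsection{The mesoscopic model}
Let $\cM$ be the unit ball of $L^\infty(\R)$ with the weak$^*$ topology. Fix a metric $d_\cM$ for it, invariant under reflection and change of sign, and write $\vartheta_rm=m(r+\cdot)$. Let $S_t$ be the flow of
\begin{equation}\label{eqn}
\partial_tm=-m+\tanh(\beta J*m).
\end{equation}
It preserves order. It is also local: if $m=m'$ on $[r-R,r+R]$, then $|S_tm(r)-S_tm'(r)|\le Ce^{Ct-R}$.

Let $m_\beta>0$ solve $m_\beta=\tanh\beta m_\beta$, and fix $m_*\in(0,m_\beta)$ with $q:=\beta(1-\tanh^2\beta m_*)<1$. Let $\phi_\beta(m)$ be the function $-\frac{m^2}2+\frac1\beta\int_0^m\arctanh$, minus its minimum. The free energy in an interval $\Delta$ is
\[
\cF_\Delta(m)=\int_\Delta\phi_\beta(m)+\frac14\iint_{\R^2\setminus(\Delta^c)^2}J(x-y)[m(x)-m(y)]^2dx\,dy .
\]
It is lower semicontinuous on $\cM$, and it increases to $\cF:=\cF_\R$ as $\Delta\uparrow\R$. We use the following results of \cite{DOPT5,DOPT6,DGP,DOP}; see also \cite{errico}.
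\begin{enumerate}[(K1)]
\item Equation \eqref{eqn} has an odd stationary solution $\bar m$, the instanton, with limits $\pm m_\beta$ at $\pm\infty$ and $0<\bar m'\le Ce^{-\alpha|x|}$ for some $\alpha>0$. Every stationary solution with these limits is a translate of $\bar m$.
\item If $\limsup_{-\infty}m<0<\liminf_{+\infty}m$, then $S_tm$ converges uniformly to a translate of $\bar m$.
\item Let $p=\beta(1-\bar m^2)$ and $\Omega f=-f+pJ*f$. In $L^2(dx/p)$ this operator is self-adjoint, $0$ is a simple eigenvalue with eigenfunction $\bar m'$, and the rest of the spectrum lies below $-\omega<0$. If $\pi(f)\bar m'$ denotes the projection of $f$ on $\bar m'$, then $\|e^{t\Omega}f-\pi(f)\bar m'\|_\infty\le Ce^{-\omega t}\|f\|_\infty$.
\end{enumerate}
Put $\bar h=J*\bar m$, so that $\bar m'=p\bar h'$. By differentiating this identity, the higher derivatives of $\bar m$ and $\bar h$ are also $O(e^{-\alpha|x|})$. The two constants in the rate function are
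\begin{equation}\label{FD}
F=\cF(\bar m),\qquad D=2\Big(\int\frac{(\bar m')^2}{1-\bar m^2}\Big)^{-1}=\frac2{\beta A},\quad\text{where } A=\int\bar h'\bar m' .
\end{equation}
Let $\cE$ consist of the constants $\pm m_\beta$ and the translates of $\pm\bar m$. It is a compact subset of $\cM$.

\subsection{The macroscopic scale}
Our observable is the magnetization averaged over the interaction range,
\[
u_\g(\tau,\xi)=h_{\s_{\e^{-2}\tau}}(\e^{-1}\xi),\qquad \tau\in[0,T],\ \xi\in\mathbb T .
\]
It is a random element of the Skorohod space $D([0,T];L^1(\mathbb T))$.

\subsection{Fronts}
The {\it fronts} of $\s$ are the zeros of
\[
G_\s(r)=\bar m'*h_\s(r)=\g\sum_y\bar h'(r-y)\s(y).
\]
For a profile $m\in\cM$ we use $G_m=\bar h'*m$. If $d_\s(r)$ is the distance from $r$ to the nearest front, the associated multi-instanton is $\bar m_\s(r)=\sgn G_\s(r)\,\bar m(d_\s(r))$, with $\bar m(\infty)=m_\beta$. We call $\s$ {\it calm at $r$}, with accuracy $\zeta$, if $d_\cM(\vartheta_r\s,\cE)\le\zeta$. It is {\it calm} if this holds for every $r$.

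\begin{lemma}\label{fronts}
Given $\delta>0$, the following holds for $\zeta$ and $\g$ small enough.
\begin{enumerate}[(i)]
\item If $\s$ is calm at $r$, then $|h_\s(r)-J*\bar m_\s(r)|\le\delta$. If $\s$ is calm at a front $X$, then $\vartheta_X\s$ is within $\delta$ of $\pm\bar m$, $G'_\s(X)$ is within $\delta$ of $\pm A$, and there is no other front within distance $1/\delta$. A flip at $x$ moves this front by
\begin{equation}\label{flip}
\nabla_xX=2\g\s(x)\frac{\bar h'(X-x)}{G_\s'(X)}+O(\g^2e^{-\alpha|X-x|}),
\end{equation}
where a sum over the periodic images of $x$ is understood.
\item If $\s$ is calm with fronts $X_1,\dots,X_n$, then for all $\lambda\in\R^n$
\begin{equation}\label{carre}
\Big|\sum_xc(x,\s)\Big(\sum_i\lambda_i\nabla_xX_i\Big)^2-\g D|\lambda|^2\Big|\le\g\delta|\lambda|^2 .
\end{equation}
\end{enumerate}
\end{lemma}

{\it Proof.} On bounded sets, $J*m$, $G_m$ and $G_m'$ depend continuously on $m\in\cM$. The function $G_{\bar m}$ is odd and has a positive derivative, equal to $A$ at the origin. With the compactness of $\cE$ and Taylor's formula this gives (i). It gives the statements about $G$ for profiles as well. By \eqref{flip}, each diagonal coefficient of the quadratic form in \eqref{carre}, divided by $\g$, is close to
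$4A^{-2}\int\frac12(1-\bar m^2)(\bar h')^2=D$.
The other coefficients are $O(\g e^{-\alpha|X_i-X_j|/2})$, and the fronts are far apart. \qed

\section{Main results}

\begin{defin}
A function on $\mathbb T$ has the interfaces $z_1,\dots,z_n$, repetitions allowed, if it takes only the values $\pm m_\beta$ and changes sign exactly at the points listed an odd number of times. Let $u\in C([0,T];L^1(\mathbb T))$. A system of curves for $u$ is a finite family $\xi_i\in H^1([\tau_i^-,\tau_i^+];\mathbb T)$, with $[\tau_i^-,\tau_i^+]\subset[0,T]$, such that for a.e.\ $\tau$ the function $u(\tau)$ has as interfaces the positions of the curves defined at time $\tau$. We set
\begin{equation}\label{rate}
I(u)=\inf\sum_i\Big\{\beta F+\frac1{2D}\int_{\tau_i^-}^{\tau_i^+}|\dot\xi_i|^2\,d\tau\Big\},
\end{equation}
the infimum being over all systems of curves for $u$. If there is none, or if $u$ is not continuous, $I(u)=\infty$.
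\end{defin}

Since $u$ is continuous, new interfaces appear in pairs, so a nucleation costs $2\beta F$. Two curves may travel together without being visible in $u$, and then both pay their kinetic energy.

\begin{thm}\label{t1}
Assume \eqref{H}. The function $I$ has compact level sets. For every closed set $\mathcal C$ and open set $\mathcal O$ in $D([0,T];L^1(\mathbb T))$,
\begin{align*}
\limsup_{\g\to0}\g\ln P_\mu(u_\g\in\mathcal C)&\le-\inf_{\mathcal C}I,\\
\liminf_{\g\to0}\g\ln P_\mu(u_\g\in\mathcal O)&\ge-\inf_{\mathcal O}I .
\end{align*}
\end{thm}

The range of $\e$ is optimal.

\begin{thm}\label{t2}
If $\e\to0$ and $\limsup\g\ln\e^{-1}>0$, then the upper bound of Theorem~\ref{t1} fails for some closed set.
\end{thm}

Next we consider deterministic initial data. Divide the circle into blocks of sites, of lengths between $\ell_\g$ and $2\ell_\g$, and let $m_\g(\s)$ be the function equal on each block to the average of $\s$ there.

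\begin{thm}\label{t3}
Suppose that $\g|\ln\g|/\e\ll\ell_\g\ll\e^{3/2}$, which can be arranged whenever $\e\gg(\g|\ln\g|)^{2/5}$. Let $\bar u$ have the distinct interfaces $z_1,\dots,z_{n_0}$, and let $\s_0$ satisfy
\[
\sup_r\big|m_\g(\s_0)(r)-\sgn\bar u(\e r)\,\bar m\big(\min_i|r-\e^{-1}z_i|\big)\big|=o(\e^{1/2}).
\]
Then the bounds of Theorem~\ref{t1} hold under $P_{\s_0}$, with rate function $I(u)-n_0\beta F$ if $u(0)=\bar u$, and $+\infty$ otherwise.
\end{thm}

This range contains the scaling and the block lengths of \cite{BDT}. Finally, we return to the problem which motivated that paper. Let $\bar u_R$ equal $m_\beta$ on $(R,L/2)$ and $-m_\beta$ elsewhere, and put
\[
w_n(R,T)=2n\beta F+\frac{R^2}{2D(2n+1)T}.
\]

\begin{coro}\label{cor}
Assume \eqref{H}. Given $R,T>0$, if $L$ is large enough then
\[
\g\ln P_\mu\Big(\|u_\g(T)-\bar u_R\|_1<\eta\ \Big|\ \|u_\g(0)-\bar u_0\|_1<\eta\Big)\longrightarrow-\min_{n\ge0}w_n(R,T)
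\]
as $\g\to0$, along either $\limsup$ or $\liminf$, and then $\eta\to0$. Conditionally on both events, $u_\g$ concentrates in the same limit on the following paths. For a minimizing $n$, exactly $n$ pairs are created at time $0$, and each of the resulting $2n+1$ interfaces in $[0,R]$ sweeps a length $R/(2n+1)$ at constant speed.
\end{coro}

\begin{remark1}
Up to the normalization of the two constants, $w_n$ is the cost found in \cite{ddp,BT}. We use periodic conditions, where \cite{BDT} has Neumann conditions, so that no single interface can be created at a boundary. Our topology is macroscopic and does not resolve the shape of a front. We do not treat higher dimensions, or the upper bound for deterministic data beyond Theorem~\ref{t3}. Nor do we identify the rate function when \eqref{H} fails.
\end{remark1}

\subsection{Strategy of the proof of Theorem~\ref{t1}}
In Section~\ref{negl} we introduce $e^{o(1/\g)}$ functionals of the trajectory, each with an exponential moment bound. Outside a set of probability about $e^{-M/\g}$, all of them are at most $M$. In Section~\ref{upper} we show by compactness that such a trajectory is calm outside finitely many space-time boxes of mesoscopic size. The boxes pay for the endpoints of the curves, and the rest pays the kinetic energy. The drift of a front never enters, because it cancels between the two directions of time.

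For the lower bound the drift has to be estimated. In Section~\ref{motion} we show that it is $O(\g)$, which suffices for speeds much larger than $\g$. For smaller speeds we compare the front with one whose law is exactly symmetric, and deduce that the mean displacement stays bounded for all relevant times. In Section~\ref{lower} we create and destroy pairs of fronts and assemble a general path. The other statements are proved in Section~\ref{others}. Appendix~\ref{app} contains three deterministic lemmas.

\section{Irregular trajectories are negligible}\label{negl}

\subsection{Equilibrium estimates}
The next lemma does not use \eqref{H}.

\begin{lemma}\label{static}
\begin{enumerate}[(i)]
\item There is $C_0$ such that, for every closed $\mathcal C\subset\cM$,
\[
\limsup\g\ln\mu(\s\in\mathcal C)\le C_0-\beta\inf_{\mathcal C}\cF .
\]
\item For every $\delta>0$ there are $\ell$ and an open neighborhood $\mathcal U$ of $\{\pm\bar m\}$, depending only on the restriction to $[-\ell-1,\ell+1]$, with the following property. For $\g$ small, $n$ even, and sites $x_1,\dots,x_n$ at mutual distances greater than $2\ell+2$,
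\[
\mu\big(\vartheta_{x_j}\s\in\mathcal U\text{ for all }j\big)\le e^{-n(\beta F-\delta)/\g}.
\]
\end{enumerate}
\end{lemma}

{\it Proof.} For a bounded interval $\Delta$, let $Z_\Delta(\mathcal C|\s)$ be the partition function in $\Delta$ with boundary condition $\s$, restricted to configurations in $\mathcal C$. We use the Lebowitz--Penrose estimate, a consequence of Cram\'er's theorem and Varadhan's lemma (see \cite{errico}). If the boundary conditions converge weakly to $m$, then
\begin{equation}\label{LP}
c_\Delta(m)-\beta\inf\{\cF_\Delta(m'):m'\in\mathcal C,\ m'=m\text{ off }\Delta\}
\end{equation}
is an asymptotic upper bound for $\g\ln Z_\Delta(\mathcal C|\s)$ when $\mathcal C$ is closed, and an asymptotic lower bound when $\mathcal C$ is open. Here $c_\Delta(m)$ depends only on $|m|$ off $\Delta$.

For $\mathcal C=\cM$ the infimum is bounded uniformly in $\Delta$ and $m$: take $m'=m_\beta$ in $\Delta$. Conditioning on the spins outside $\Delta$ therefore gives (i) with $\cF_\Delta$ in place of $\cF$. Now let $\Delta\uparrow\R$, using lower semicontinuity and the compactness of $\mathcal C$.

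For (ii), choose $\Delta=[-\ell,\ell]$ so that $\beta\cF_\Delta(\bar m)>\beta F-\delta/3$, and so that the profile equal to $m_\beta$ in $\Delta$ and to $|\bar m|$ outside has $\beta\cF_\Delta<\delta/3$. Let $\s^\sharp$ be $\s$ with the spins on one side of $\Delta$ reversed. If $\mathcal U$ and $\g$ are small enough, then for all boundary conditions
\[
Z_\Delta(\mathcal U|\s)\le e^{-(\beta F-\delta)/\g}Z_\Delta(\cM|\s^\sharp).
\]
Otherwise, shrinking $\mathcal U$ along a sequence would contradict \eqref{LP}. The intervals $x_j+\Delta$ cut the circle into $n$ arcs which do not interact with each other. Reverse the spins on every second arc. This bijection preserves the energy of the arcs and, since $n$ is even, reverses exactly one side of each interval. Multiply the $n$ inequalities and sum over the spins on the arcs. \qed

\subsection{A forward--backward martingale}
Let $\psi$ and $\varphi$ be bounded functions of $(t,\s,x)$ which change sign when $\s$ is replaced by $\s^x$. For $t_-<t_+$ put
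\[
\mathcal W=\sum_{(t,x)}\psi(t,\s_{t-},x)-\int_{t_-}^{t_+}\sum_xc(x,\s_t)\big(e^\varphi\cosh\psi-1\big)(t,\s_t,x)\,dt,
\]
the first sum being over the flips in $(t_-,t_+]$.

\begin{lemma}\label{fb}
For all sets of configurations $B_\pm$,
\[
E_\mu\big[e^{\mathcal W};\,\s_{t_-}\in B_-,\ \s_{t_+}\in B_+\big]\le\sqrt{\mu(B_-)\mu(B_+)}.
\]
\end{lemma}

{\it Proof.} Let $Z$ be the density of the process with rates $ce^{\varphi+\psi}$. Let $Z^*$ be the density of the process with rates $ce^{\varphi-\psi}$, evaluated on the time-reversed trajectory. Then $E[Z|\s_{t_-}]=1$ and, by reversibility, $E[Z^*|\s_{t_+}]=1$. A flip contributes $(\varphi+\psi)(\s_{t-})+(\varphi-\psi)(\s_t)=2\psi(\s_{t-})$ to $\ln ZZ^*$. Hence $ZZ^*=e^{2\mathcal W}$, and we apply the Cauchy--Schwarz inequality. \qed

\subsection{The good event}
Fix $M>0$ and a small $\delta>0$. Choose the accuracy $\zeta$ so small that Lemma~\ref{fronts} holds, and that the fronts of a calm configuration, rounded to sites, satisfy the conditions in Lemma~\ref{static}(ii). Let $\mathcal N_n$ be the set of calm configurations with at least $n$ fronts, $\mathcal N_0$ being the whole space. For even $n$,
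\begin{equation}\label{Nn}
\mu(\mathcal N_n)\le N^ne^{-n(\beta F-\delta)/\g}.
\end{equation}
We use two kinds of pairs $(\psi,\varphi)$.

A {\it local test} is given by a center $(y,s)\in\mathcal S_\g\times\mathbb Z$ and a pair $(f,g)$ from a fixed dense sequence in $C_c^1(\R^2)^2$. It is
\[
\psi=-2\s(x)f(x-y,t-s),\qquad\varphi=-2\s(x)g(x-y,t-s).
\]

A {\it kinetic test} is given by integer times $t'<t''$, a site $x_0$, and a vector $l$ from a fixed enumeration of $\bigcup_n\mathbb Q^n$. We take $\varphi=0$. Suppose that $t\in[t',t'']$ and that $\s$ and $\s^x$ are both calm with exactly $n$ fronts, none within distance $1$ of $x_0$. Then we label the fronts starting from $x_0$ and put $\psi=\e\g^{-1}\sum_il_i\nabla_xX_i$. In all other cases $\psi=0$. If the trajectory stays in this class during $[t',t'']$, then $|\psi|\le C_l\e$ and \eqref{carre} give, for small $\g$,
\begin{equation}\label{kin}
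\g\mathcal W\ge\sum_i\Big\{l_i\,\e\big(X_i(t'')-X_i(t')\big)-\frac{D'}2\,l_i^2\,\e^2(t''-t')\Big\},\qquad D':=D+2\delta .
\end{equation}

A {\it test of complexity $k$} consists of integer times $t_\pm\in\e^{-2}[-2,T+2]$, even numbers $n_\pm\le k$, and a sum of at most $k$ local or kinetic tests. These must be supported in $[t_-,t_+]$ and use only the first $k$ terms of the two sequences. The {\it value} of the test is
\[
\g\mathcal W+\tfrac12(\beta F-\delta)(n_-+n_+)
\]
if $\s_{t_\pm}\in\mathcal N_{n_\pm}$, and $-\infty$ otherwise.

Let $\mathcal G_k$ be the event that the following hold in the time interval $\e^{-2}[-2,T+2]$.
\begin{enumerate}[(a)]
\item Every test of complexity $k$ has value at most $M$.
\item $d_\cM(\vartheta_x\s_t,\{\cF\le M'\})\le1/k$ for all sites $x$ and all $t\in2^{-k}\mathbb Z$.
\item For all $j\le k$, sites $x$ and $t\in2^{-j}\mathbb Z$, there are at most $\omega_j/\g$ flips in $[x,x+1]\times[t,t+2^{-j}]$.
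\end{enumerate}

\begin{lemma}\label{good}
There are $M'$ and a sequence $\omega_j\downarrow0$, depending only on $\max(M,1)$, such that $\limsup\g\ln P_\mu(\mathcal G_k^c)\le-M$ for every $k$.
\end{lemma}

{\it Proof.} By \eqref{H}, each of (a)--(c) consists of $e^{o(1/\g)}$ conditions. We claim that each condition fails with probability at most $e^{-(M+o(1))/\g}$. For (a) this follows from Lemma~\ref{fb}, \eqref{Nn} and Markov's inequality. For (b) it is Lemma~\ref{static}(i). For (c), the number of flips is dominated by a Poisson variable of mean $2^{1-j}/\g$, so we may take $\omega_j=C_M/(j+1)$. \qed

\section{Derivation of the upper bound}\label{upper}

We first check that the level sets of $I$ are compact. On $\{I\le M\}$ there are systems with a bounded number of curves, bounded in $H^1$. If no curve visits a point during a time interval, then by continuity $u$ is constant there during that interval. Hence $\|u(\tau)-u(\tau')\|_1\le C_M|\tau-\tau'|^{1/2}$, and $u(\tau)$ is bounded in $BV$. Along a subsequence the paths, the curves and their intervals of definition converge. The limit curves form a system for the limit path, and the kinetic energy is lower semicontinuous. This proves compactness, and shows that the infimum in \eqref{rate} is attained when it is finite.

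The upper bound in Theorem~\ref{t1} now follows from Lemma~\ref{good} and the next proposition.

\begin{prop}\label{gamma}
Given $M,\eta>0$, one can choose $\delta$ and $k$ so that, for small $\g$, on $\mathcal G_k$ there is $u$ with $I(u)\le M+\eta$ and $\sup_\tau\|u_\g(\tau)-u(\tau)\|_1\le\eta$.
\end{prop}

For a mesoscopic path $m:\R\to\cM$, put $c_\pm=\frac14(1\pm m)(1\mp\tanh\beta J*m)$ and
\begin{equation}\label{action}
\cA(m)=\sup_{f,g\in C_c^1}\iint\Big\{-m\,\partial_tf-(c_+e^{-2g}+c_-e^{2g})\cosh2f+c_++c_-\Big\}dx\,dt .
\end{equation}
Let $\mathcal P$ be the set of paths such that $\cF(m_t)\le M'$ for all $t$, and $\int_r^{r+1}|m_t-m_s|\le8\omega_j$ for all $r$ whenever $|t-s|\le2^{-j}$. This set is compact for locally uniform convergence, and $\cA$ is lower semicontinuous on it. The following is proved in Appendix~\ref{app}.

\begin{lemma}\label{meso}
Let $m\in\mathcal P$. If $\cA(m)=0$, then $m_t\in\cE$ for all $t$. If $m_t$ has exactly $n_\pm$ fronts for all large $\pm t$, then $\cA(m)\ge\frac12\beta F|n_+-n_-|$.
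\end{lemma}

{\it Proof of Proposition~\ref{gamma}.} Take $\delta$ small compared with $\eta$. It suffices to consider $\g\to0$, $k\to\infty$ and trajectories in $\mathcal G_k$, and to prove the conclusion along a subsequence. We pass to subsequences without notice. Every fixed test is eventually of complexity $k$.

{\it Step 1: local limits.} Let $(y,s)$ be a sequence of centers with $\e^2s\in[-1,T+1]$. By (b) and (c), the paths $t\mapsto\vartheta_y\s_{s+t}$ converge locally uniformly to some $m\in\mathcal P$. For a local test with these centers, summation by parts in time shows that $\g\mathcal W$ converges to the integral in \eqref{action}. If finitely many sequences of centers have diverging mutual distances, their tests have disjoint supports. By (a), their limits then satisfy
\begin{equation}\label{sumA}
\sum_j\cA(m^j)\le M .
\end{equation}

{\it Step 2: finitely many boxes.} The paths in $\mathcal P$ with $d_\cM(\vartheta_rm_t,\cE)\ge\zeta$ for some $(r,t)\in[-1,1]^2$ form a compact set. By Lemma~\ref{meso}, $\cA\ge c_*>0$ on it. By \eqref{sumA}, there are at most $M/c_*$ sequences of non-calm points with diverging mutual distances. Take a maximal family, with centers $(y_j,s_j)$ and limits $m^j$. Then there is $W$ such that all non-calm points with times in $\e^{-2}[-1,T+1]$ lie in the sets $(y_j,s_j)+[-W,W]^2$.

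We may assume that each $\e^2s_j$ converges. Choose $\tau_-\in(-1,0)$ and $\tau_+\in(T,T+1)$ different from the limits. Put $t_\pm=\lfloor\e^{-2}\tau_\pm\rfloor$, and keep only the centers with $t_-<s_j<t_+$. The configurations $\s_{t_\pm}$ are calm. By (a), their numbers of fronts $n_\pm$ are bounded, and we may take them constant.

The path $m^j$ is calm outside $[-W,W]^2$. Since it has finite free energy, it approaches pure phases as $|x|\to\infty$. The modulus of continuity in the definition of $\mathcal P$ makes this locally uniform in time. By Lemma~\ref{fronts}, $m^j_t$ therefore has a constant finite number $n^j_\pm$ of fronts for $\pm t>W$. Choose $W'>W$ so that all its fronts lie in $(-W',W')$ for $|t|\le W+1$, and consider the box
\[
B_j=(y_j,s_j)+[-W',W']\times[-W-1,W+1].
\]
For small $\g$, exactly $n_-^j$ fronts of $\s$ enter $B_j$ at its initial time, $n_+^j$ leave at its final time, and none crosses its sides. Outside the boxes, fronts are neither created nor destroyed, by \eqref{flip}. In each box we connect as many entering fronts as possible to leaving ones. This produces
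\begin{equation}\label{count}
n_{\rm tot}=\frac12\Big(n_-+n_++\sum_j|n_+^j-n_-^j|\Big)
\end{equation}
front trajectories in $[t_-,t_+]$.

{\it Step 3: the curves.} By (c), these trajectories move a bounded distance in a bounded time. Consider a time interval which meets no box. Suppose that in it some front covers a distance $r_0/\e$ in a time $o(\e^{-2})$, for a small fixed $r_0>0$. Stop when the first front has done so, and round the times to integers. Until then some site $x_0$ stays far from all fronts. Apply \eqref{kin} with $|l_i|>2M/r_0$ for that front and $l_i=0$ for the others. This contradicts (a). Hence the rescaled trajectories are asymptotically equicontinuous, and they converge uniformly to continuous curves $\xi_i$.

Let $\hat u_\g$ be the rescaled function $m_\beta\sgn G_{\s_t}$. By Lemma~\ref{fronts}(i), $\sup_\tau\|u_\g-\hat u_\g\|_1\le\delta L+o(1)$. The function $\hat u_\g$ changes only in the boxes and where a front passes. So it converges in $L^1$, uniformly in time, to a continuous path $u$. Except at the limits of the times $\e^2s_j$, the interfaces of $u(\tau)$ are the points $\xi_i(\tau)$.

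{\it Step 4: the cost.} We build a single test from $t_\pm$, $n_\pm$ and the following pieces. At each center we take a local test which almost attains $\cA(m^j)$. We also take finitely many non-overlapping closed subintervals of $(\tau_-,\tau_+)$, avoiding the limits of the $\e^2s_j$. Each is chosen so short that the curves miss some point during it, and on each we take a kinetic test which almost optimizes \eqref{kin}. For small $\g$ all these pieces have disjoint supports. By (a), Lemma~\ref{meso} and \eqref{count},
\[
(\beta F-\delta)\,n_{\rm tot}+\sum_{[\tau',\tau'']}\sum_i\frac{|\xi_i(\tau'')-\xi_i(\tau')|^2}{2D'(\tau''-\tau')}\le M .
\]
Taking the supremum over the intervals shows that $\xi_i\in H^1$, and replaces the double sum by $\frac1{2D'}\sum_i\int|\dot\xi_i|^2$. Restricting the curves to $[0,T]$, we get $I(u)\le M+\eta$ if $\delta$ is small. \qed

\medskip
If $M<\min(1,c_*,\beta F-\delta)$, Step 2 produces no boxes and no fronts. Hence, for every accuracy,
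\begin{equation}\label{pure}
P_\mu\big(\s_t\text{ is calm and has no fronts for all }t\le\e^{-2}T\big)\to1 .
\end{equation}

\section{Motion of the fronts}\label{motion}

We now use blocks with $\ell_\g\to0$ and $\ell_\g\gg\g|\ln(\g\e)|$, which is possible by \eqref{H}. An event is {\it negligible} if its probability is smaller than every power of $\g\e$, uniformly in the initial configuration. Fix a small accuracy $\zeta_*$, chosen in the proof of Lemma~\ref{drift}. Let $\cR_\zeta$ be the set of configurations which are calm with accuracy $\zeta_*$ and satisfy
\[
\|m_\g(\s)-\bar m_\s\|_\infty\le\zeta .
\]
The constants $C,c$ below do not depend on $\zeta$. Every statement is meant for $\g$ small, depending on all the fixed parameters. We often multiply the rates by $e^\psi$, with $\psi$ predictable and bounded, and call $\psi$ a {\it tilt}.

We also need an {\it auxiliary system}. It has the same rates, on antiperiodic configurations $\s(x+R)=-\s(x)$ with $R\le2\e^{-6}$, and it has a single front in each interval of length $R$. Lemmas~\ref{persist}--\ref{compare} and their proofs apply to it without change.

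\subsection{Stability}
Fix $\eta,\Theta>0$. By Bernstein's inequality, outside a negligible event the martingale part of every block average varies by less than $\eta$ in every time interval of length $\Theta$ up to time $\e^{-3}$. On this event Gronwall's lemma gives
\begin{equation}\label{hydro}
\sup_{s\le\Theta}\|m_\g(\s_{t+s})-S_sm_\g(\s_t)\|_\infty\le C_\Theta(\eta+\|\psi\|_\infty).
\end{equation}

\begin{lemma}\label{persist}
There are $C_1$ and $\theta_0$ such that, for every small $\zeta$, there are $d_\zeta,v_\zeta>0$ with the following property. Let $\s_0\in\cR_\zeta$ and $|\psi|\le v_\zeta$. Outside a negligible event, as long as $t\le\e^{-3}$ and the fronts keep mutual distances at least $d_\zeta$, we have $\s_t\in\cR_{C_1\zeta}$, and $\s_t\in\cR_{\zeta/2}$ if $t\ge\theta_0$.
\end{lemma}

{\it Proof.} Let $e\in\cE$ and $\|m-e\|_\infty\le2\zeta$. On bounded time intervals, $S_tm-e$ equals the solution of the linearized equation up to $O(\zeta^2)$. Use (K3) if $e$ is an instanton, and $q<1$ if it is constant. Given $\eta'>0$, we obtain $\theta_0$ such that, for small $\zeta$, the profile $S_tm$ is within $C\zeta$ of $e$ for $t\le2\theta_0$, and within $\eta'\zeta$ of $\cE$ for $\theta_0\le t\le2\theta_0$. Both distances are in the uniform norm.

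If $\s_0\in\cR_\zeta$ has fronts at distances at least $d$, with $d$ large, then $m_\g(\s_0)$ is within $2\zeta$ of an element of $\cE$ on every interval of length $d/2$. By locality and \eqref{hydro}, the same two bounds hold for $m_\g(\s_t)$ on every interval of length $d/4$. The extra error is arbitrarily small when $\eta$, $v_\zeta$ and $1/d$ are small. Finally, if $m_\g(\s)$ is within $\zeta'$ of $\cE$ on all such intervals, then $\s\in\cR_{C\zeta'+Ce^{-cd}+o(1)}$, because $G_{\bar m}$ has a simple zero. Choosing $\eta'$ small proves the claim up to time $2\theta_0$. Now iterate. \qed

\subsection{The drift of a front}
For a front $X$ of a calm configuration, let $b=\mathcal LX$ be its drift under the untilted dynamics.

\begin{lemma}\label{drift}
Let $\s_0\in\cR_\zeta$ and $|\psi|\le v\le1$. Let $\kappa$ be a stopping time before which $\s_t$ is calm with accuracy $\zeta_*$ and the other fronts are at distance at least $d$ from $X$. Then $|b|\le C$ before $\kappa$, and for $t\ge1$
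\[
E\int_0^{t\wedge\kappa}|b(\s_s)|\,ds\le C\big(\zeta^2+t(\g+v^2+e^{-cd})\big).
\]
\end{lemma}

{\it Proof.} By symmetry assume $G_\s'(X)>0$. Put $z(x)=h_\s(X+x)-\bar h(x)$. The equation $G_\s(X)=0$ says that $\int z\bar m'=0$. Let $\chi(x)=1/\cosh ax$, with $a\le\alpha$ small, and put $V=\int\chi pz^2$.

Since $2c(x,\s)\s(x)=\s(x)-\tanh\beta h_\s^x$, formula \eqref{flip} gives
\[
b=\frac1{G_\s'(X)}\Big(G_\s(X)-\int\bar h'\tanh\beta(\bar h+z)\Big)+O(\g).
\]
Expand the hyperbolic tangent in $z$. The constant term $\int\bar h'\bar m$ vanishes by parity, and the linear term is $\int\bar m'z=0$. Hence
\begin{equation}\label{bV}
|b|\le C(V+\g).
\end{equation}

Regard $V=\int(\chi p)(y-X)\,(h(y)-\bar h(y-X))^2dy$ as a function of $h$ and $X$. It is smooth, and $|\partial_XV|\le C\sqrt V$. The second order terms in Taylor's formula, summed over all flips, are $O(\g)$. Moreover $\mathcal Lh=-h+J*\tanh\beta h+O(\g)$, and the tilt adds $O(v)$ to the drifts of $h$ and $X$. So the drift of $V$ is at most
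\begin{equation}\label{LV}
2\int\chi pz\,\big(-z+J*(pz)\big)+C\int\chi|z|\,J*z^2+C\sqrt V(|b|+v)+C\g .
\end{equation}

In the first term put $f=p\sqrt\chi\,z$. As $|\sqrt{\chi(x)/\chi(y)}-1|\le a$ for $|x-y|\le1$, this term equals $2\langle f,\Omega f\rangle_{L^2(dx/p)}+O(a)V$. Also,
\[
\langle f,\bar m'\rangle_{L^2(dx/p)}=\int\sqrt\chi\,z\,(1-\chi^{-1/2})\,\bar m' ,
\]
which is small compared with $\sqrt V$ when $a$ is small. By (K3), we can fix $a$ so that the first term is at most $-\omega V$.

Now choose $\zeta_*$ small. By Lemma~\ref{fronts}, both $V$ and $\sup_{|x|\le d/4}|z(x)|$ are then as small as we wish. The second term in \eqref{LV} is therefore at most $\frac\omega4V+Ce^{-cd}$. By \eqref{bV}, the third is at most $\frac\omega4V+C(\g+v^2)$. Thus the drift of $V$ is at most $-\frac\omega2V+C(\g+v^2+e^{-cd})$. Since $V(\s_0)\le C(\zeta^2+e^{-cd})$, Dynkin's formula and \eqref{bV} finish the proof. \qed

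\subsection{Absence of a systematic drift}
In this subsection there is no tilt.

\begin{lemma}\label{compare}
Let $\s_t$ and $\s_t'$ use the same clocks and uniform variables in an interval $\Delta$. For a stopping time $\kappa$ put $\pi_t(x)=P(t<\kappa,\ \s_t(x)>\s_t'(x))$.
\begin{enumerate}[(i)]
\item If $\s_0\le\s_0'$ on $\Delta$, then $\pi_t(x)\le Ce^{Ct-\dist(x,\Delta^c)}$.
\item Suppose that before $\kappa$, at each $x\in\Delta$, either $h_\s^x\le h_{\s'}^x$, or both fields lie in the same component of $\{|h|\ge m_*\}$. Then
\[
\pi_t(x)\le e^{-ct}+Ce^{-c\dist(x,\Delta^c)} .
\]
The first term can be omitted if $\s_0\le\s_0'$ on $\Delta$.
\end{enumerate}
\end{lemma}

{\it Proof.} An update at $x$ results in $\s(x)>\s'(x)$ with probability $\frac12(\tanh\beta h_\s^x-\tanh\beta h_{\s'}^x)_+$. Hence, in $\Delta$,
\[
\partial_t\pi_t(x)\le-\pi_t(x)+\bar q\,\g\sum_yJ(x-y)\pi_t(y),
\]
with $\bar q=\beta$ in case (i) and $\bar q=q<1$ in case (ii). Let $x_\pm$ be the endpoints of $\Delta$. Compare $\pi_t$ with the supersolution $e^{Ct}(e^{x-x_+}+e^{x_--x})$ in case (i), and with $e^{-ct}+e^{c(x-x_+)}+e^{c(x_--x)}$ in case (ii). \qed

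\begin{lemma}\label{nodrift}
Let $\g^{-1/2}\le\theta\le\e^{-3}$. Consider the auxiliary system with $R\in[\theta^2,2\theta^2]$, started in $\cR_\zeta$ with $\zeta$ small. Let $\kappa_*$ be the first time at which it is not calm with accuracy $\zeta_*$. Then
\[
E\sup_{t\le\theta\wedge\kappa_*}\Big(\int_0^tb(\s_s)\,ds\Big)^2\le C\zeta(1+\g\theta).
\]
\end{lemma}

{\it Proof.} Let $X_t$ be the position of the front with $G'>0$, stopped at $\kappa_*$. Put
\[
U(\s,t)=E_\s[X_t-X_0]=E_\s\int_0^{t\wedge\kappa_*}b\,ds,\qquad U^*=\sup_{\s\in\cR_\zeta,\ t\le\theta}|U(\s,t)| .
\]
The main point is that
\begin{equation}\label{U}
U^*\le C\zeta .
\end{equation}
By Lemma~\ref{persist} we may assume that the process stays in $\cR_{C_1\zeta}$, and lies in $\cR_\zeta$ after time $\theta_0$. The exceptional events contribute $o(1)$ to all expectations below, because $X_t-X_0$ is $O(\theta)$ in $L^2$.

Let $s=C_3\ln\theta$ with $C_3$ large. By \eqref{H}, $\g s\to0$. The martingale part of $X$ has variance $O(\g t)$ at time $t$, so Lemma~\ref{drift} gives
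\begin{equation}\label{short}
E\sup_{t\le s}|X_t-X_0|\le C\zeta^2 .
\end{equation}
This bounds $U(\s,t)$ for $t\le s$.

Now let $t>s$ and $\s\in\cR_\zeta$, and place the origin at $X_0$. Choose $\s'\in\cR_\zeta$ which is exactly odd about a midpoint between two sites, located at $-C_2\zeta+O(\g)$. Reflection about this point, combined with reversal of all spins, preserves $\s'$, the dynamics and $\kappa_*$. It reverses the displacement of the front. Therefore
\[
U(\s',t)=0 .
\]
Run both processes with the same clocks and uniform variables on a period centered at the origin.

Suppose that neither front has moved by more than $\zeta$. Both fields are within $2C_1\zeta$ of the corresponding translates of $\bar h$. So outside a fixed interval, and inside $[-R/3,R/3]$, they lie in the same component of $\{|h|\ge m_*\}$. On the fixed interval $\bar h'$ is bounded below, so $h_\s^x\le h_{\s'}^x$ there if $C_2$ is a large constant. Thus Lemma~\ref{compare}(ii) applies until a front has moved by $\zeta$. By \eqref{short}, this happens before time $s$ with probability at most $C\zeta$. Let $\mathcal B$ be the event that it does not happen and that $\s_s\le\s_s'$ on $[-R/4,R/4]$. A union bound over the sites gives, for $C_3$ large and $\zeta$ small,
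\[
P(\mathcal B^c)\le C\zeta+CR\g^{-1}(e^{-cs}+e^{-cR})\le\tfrac14 .
\]

On $\mathcal B$, Lemma~\ref{compare}(i) shows that $\s_t\le\s_t'$ on $[-R/8,R/8]$, except with probability $O(e^{-cR})$. With a similar exception both fronts are in $[-R/16,R/16]$, by $|b|\le C$ and Bernstein's inequality. Since $\bar h'\ge0$, we then have $G_{\s_t}\le G_{\s_t'}+Ce^{-cR}$ on this last interval, and hence $X_t\ge X_t'-o(1)$.

On $\mathcal B^c$, the Markov property at time $s$ shows that the conditional mean of $X_t-X_t'$ is at least $-|X_s-X_s'|-2U^*$. By \eqref{short}, $E|X_s-X_s'|\le C\zeta$. Consequently
\[
U(\s,t)=E[X_t-X_t']-(X_0-X_0')\ge-C\zeta-\tfrac12U^* .
\]
Placing $\s'$ on the other side gives the opposite bound. Since $U^*$ is finite, \eqref{U} follows.

Apply \eqref{U} with $C_1\zeta$ in place of $\zeta$. Outside a negligible event, $|U(\s_t,\theta-t)|\le C\zeta$ for all $t\le\theta$. By the Markov property and Lemma~\ref{drift},
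\[
E\Big(\int_0^{\theta\wedge\kappa_*}b\,dt\Big)^2=2E\int_0^{\theta\wedge\kappa_*}b(\s_t)\,U(\s_t,\theta-t)\,dt\le C\zeta(1+\g\theta).
\]
Finally, $\int_0^tb\,ds+U(\s_t,\theta-t)$, stopped at $\kappa_*$, is a martingale with terminal value $\int_0^{\theta\wedge\kappa_*}b\,dt$. Doob's inequality gives the lemma. \qed

\subsection{An elementary displacement}

\begin{prop}\label{step}
Given $n$ and $\delta\in(0,1/10)$, there is $K\ge1$ such that, for every small $\zeta$, there is $v_0>0$ with the following property. For $\e\le v\le v_0$ put
\[
\rho=K\max(1,\g/v),\qquad\theta=\rho/v,\qquad d=\max(v^{-1/2},40\rho).
\]
Let $\s_0\in\cR_\zeta$ have at most $n$ fronts, at mutual distances at least $d$, and let $|v_i|\le v$. Then, with probability at least
\[
\exp\Big\{-\frac\theta\g\Big(\sum_i\frac{v_i^2}{2D}+\delta v^2\Big)\Big\},
\]
we have $\s_\theta\in\cR_\zeta$, and for all $t\le\theta$ and all $i$
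\[
\s_t\in\cR_{C_1\zeta},\qquad|X_i(t)-X_i(0)-v_it|\le\delta\rho .
\]
\end{prop}

{\it Proof.} Let $\delta'$ be small compared with $\delta$. We first choose large constants $K$ and $K_1$, depending on $\delta'$ and $n$, then $\zeta$, and then $v_0$. Let $\kappa$ be the first time at which the process leaves $\cR_{C_1\zeta}$ or a front has moved by $2\rho$. Let $Q$ be the law on $[0,\theta]$ of the process with the tilt
\[
\psi=\frac1{\g D}\sum_iv_i\nabla_xX_i
\]
up to time $\kappa$. Note that $|\psi|\le Cv$. For $\zeta$ and $v_0$ small, \eqref{carre} holds with $\delta'$ before $\kappa$. Therefore the relative entropy satisfies
\begin{equation}\label{ent}
H(Q|P)=E_Q\int\sum_xc\,(\psi e^\psi-e^\psi+1)\,dt\le\frac\theta\g\Big(\sum_i\frac{v_i^2}{2D}+C\delta'v^2\Big).
\end{equation}
For the same reason, for $t\le\theta\wedge\kappa$,
\[
X_i(t)-X_i(0)-v_it=\int_0^tb_i\,ds+Y_i(t)+O(\delta'\rho),
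\]
where $Y_i$ is a $Q$-martingale with variance at most $C\g\theta\le C\rho^2/K$. We claim that the event
\[
\mathcal B_i=\Big\{\sup_{t\le\theta\wedge\kappa}\Big|\int_0^tb_i\,ds\Big|>\delta'\rho\Big\}
\]
has $Q(\mathcal B_i)\le\delta'$. Granting this, Doob's inequality and Lemma~\ref{persist} show that the event $\mathcal B$ in the proposition has $Q(\mathcal B)\ge1-C\delta'$. The result then follows from \eqref{ent}, the inequality $\ln P(\mathcal B)\ge-(H(Q|P)+\ln2)/Q(\mathcal B)$, and $\theta v^2/\g\ge K$.

{\it Case 1: $v\ge K_1\g$.} By Lemma~\ref{drift},
\[
E_Q\int_0^{\theta\wedge\kappa}|b_i|\,ds\le C\rho\big(K^{-1}+K_1^{-1}+v+v^{-1}e^{-cv^{-1/2}}\big),
\]
and the claim follows from Markov's inequality.

{\it Case 2: $v<K_1\g$.} Now $H(Q|P)\le CKK_1$, and
\[
Q(\mathcal B_i)\le\frac{H(Q|P)+\ln2}{\ln(1/P(\mathcal B_i))}.
\]
Since $\zeta$ is chosen after $K$ and $K_1$, it suffices to prove $P(\mathcal B_i)\le C\zeta/\delta'^2$.

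Let $\Delta$ be a union of blocks of radius about $d/4$ around $X_i(0)$, and let $\Delta'$ be its central half. Take the auxiliary system $\tilde\s$ of Lemma~\ref{nodrift}, started in $\cR_{2\zeta}$ and equal to $\s_0$ on $\Delta$. Give it the same clocks and uniform variables in $\Delta$. Stop at $\kappa$, or when $\tilde\s$ leaves $\cR_{2C_1\zeta}$, or when the two processes first differ in $\Delta'$.

Before this time the fields agree in $\Delta'$, except within distance $1$ of its endpoints. Elsewhere in $\Delta$ they lie in the same component of $\{|h|\ge m_*\}$, because the front has moved by at most $2\rho\le d/20$. Lemma~\ref{compare}(ii) therefore applies in both directions. It bounds the expected rate at which a disagreement appears in $\Delta'$ by $C\g^{-1}de^{-cd}$. Since $d\ge v^{-1/2}$ and $\theta/\g\le C_{K,K_1}v^{-3}$, the probability of a disagreement before time $\theta$ tends to zero.

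While the processes agree in $\Delta'$, the two drifts differ by at most $C\g^{-1}e^{-cd}=o(1/\theta)$. Lemma~\ref{nodrift} and $1+\g\theta\le2\rho^2$ now give $P(\mathcal B_i)\le C\zeta/\delta'^2$. \qed

\section{Nucleations and the lower bound}\label{lower}

\subsection{Creation and annihilation of a pair}
The profile $m^*(x)=\bar m(|x|-d_0/2)$ is the maximum of two stationary solutions. Hence $S_tm^*$ increases in $t$, and its limit is a stationary solution between $m^*$ and $m_\beta$. By Lemma~\ref{class} and Dini's theorem,
\begin{equation}\label{shrink}
\|S_tm^*-m_\beta\|_\infty\to0 .
\end{equation}
Let $\underline m$ equal $-1$ on a bounded interval and $m_\beta/2$ outside. It is the maximum of two profiles to which (K2) applies, one of them after reflection. So $S_t\underline m\ge m^*-o(1)$ uniformly, for some $d_0$. By \eqref{shrink} and the continuity of the flow, $S_t\underline m\to m_\beta$ uniformly as well.

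\begin{lemma}\label{pair}
Fix $\delta>0$ and a small $\zeta$. For every large $d_0$ there is $\Theta$ with the following properties. Let $\s_0\in\cR_\zeta$ have a bounded number of fronts.
\begin{enumerate}[(i)]
\item Suppose that the fronts and a point $y$ have diverging mutual distances. With probability at least $e^{-(2\beta F+\delta)/\g}$, $\s_\Theta$ belongs to $\cR_\zeta$ and has two new fronts, within distance $1$ of $y\pm d_0/2$.
\item Suppose that two fronts are at distance at most $2d_0$, and all other distances between fronts diverge. With probability at least $1/2$, $\s_\Theta$ belongs to $\cR_\zeta$ and has lost these two fronts.
\end{enumerate}
On these events the other fronts move a bounded distance, and $u_\g$ changes by at most $C\zeta$ in $L^1$ during the whole time interval.
\end{lemma}

{\it Proof.} By symmetry, assume that the surrounding phase is $+m_\beta$.

(i) Choose $d_0$ so large that $\beta\cF(m^*)\le2\beta F+\delta/4$. Define a path $\hat m$ as follows. In unit time it goes linearly from $m_\beta$ to $S_{\Theta'}m^*$. Then it follows the orbit $S_tm^*$, $0\le t\le\Theta'$, backwards. This path solves
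\begin{equation}\label{tilted}
\partial_tm=2c_-e^{2g}-2c_+e^{-2g}
\end{equation}
for a unique $g$, which is Lipschitz in $x$. Since $m^*\le\hat m\le m_\beta$, we have $|g|\le C_{d_0}e^{-\alpha|x|}$. The cost of the path is
\begin{equation}\label{cost}
\iint\big\{g\,\partial_t\hat m-c_-(e^{2g}-1)-c_+(e^{-2g}-1)\big\}\,dx\,dt .
\end{equation}
On the linear part, $g\to0$ uniformly as $\Theta'\to\infty$, by \eqref{shrink}. So that part costs less than $\delta/4$ for large $\Theta'$. On the reversed orbit, $g=\frac12\ln(c_+/c_-)=\beta\,\delta\cF/\delta m$. The last two terms in \eqref{cost} then cancel, and this part costs $\beta\cF(m^*)-\beta\cF(S_{\Theta'}m^*)\le\beta\cF(m^*)$.

We first wait for a bounded time. By repeated use of Lemma~\ref{persist}, the process enters $\cR_{\zeta'}$, with $\zeta'$ as small as we wish. Call this configuration $\s$, and apply the tilt $\psi=-2\s_t(x)g(x-y,t)$. As in \eqref{hydro}, the block averages solve \eqref{tilted} up to a small error, outside a negligible event. The path $\bar m_\s+\hat m_t(\cdot-y)-m_\beta$ solves the same equation up to $o(1)$. By Gronwall's lemma the two stay uniformly close when $\zeta'$ is small. Thus the tilted process ends as required, provided that $d_0$ is large in terms of $\zeta$. Moreover $\g H(Q|P)$ is within $\delta/4$ of \eqref{cost}. The entropy inequality used in Proposition~\ref{step} proves (i).

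(ii) By \eqref{hydro} it suffices to study $S_\Theta m$, with $m=m_\g(\s_0)$. In an interval of diverging length around the pair, $\underline m\le m\le1$ for a fixed $\underline m$ as above. So for large $\Theta$, $S_\Theta m$ is arbitrarily close to $m_\beta$ at every bounded distance from the pair. Let $m'$ be obtained by setting $m$ equal to $m_\beta$ in a large fixed interval around the pair. Far from the pair, $S_\Theta m$ is close to $S_\Theta m'$ by locality. By iterating the proof of Lemma~\ref{persist}, $S_\Theta m'$ is arbitrarily close to a multi-instanton with the remaining fronts. This proves (ii).

The last assertion follows from the same comparisons. \qed

\medskip
Next we bring a pair from distance $d_0$ to a macroscopic distance $r_0/\e$, or back. Assume that all other distances between fronts stay above $2r_0/(3\e)$. When the pair is at distance $d'$, apply Proposition~\ref{step} with
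\[
v=v(d')=\max\{4d'^{-2},\ 100K\g/d',\ \e\}.
\]
Give velocity $\pm v$ to one front of the pair and velocity zero to all the others. For $d_0$ large we have $v\le v_0$, $\rho\le d'/100$ and $v^{-1/2}\le d'/2$, so the proposition applies.

Each step changes $d'$ by an amount between $\rho/2$ and $2\rho$. It takes time $\rho/v$ and has probability at least $e^{-C\rho v/\g}$. Summing over the steps, the total time is at most $C\int dd'/v\le Cr_0\e^{-2}$. The total cost, that is $-\g$ times the logarithm of the product of these probabilities, is at most
\begin{equation}\label{sep}
C\int_{d_0/2}^{2r_0/\e}v(d')\,dd'\le C\big(d_0^{-1}+K\g\ln\e^{-1}+r_0\big).
\end{equation}
The middle term vanishes by \eqref{H}. The other fronts move by at most $C\delta r_0/\e$.

\subsection{Proof of the lower bound}
Let $I(u)<\infty$ and $\eta>0$. We show that
\begin{equation}\label{lb}
\liminf\g\ln P_\mu\Big(\sup_\tau\|u_\g(\tau)-u(\tau)\|_1<\eta\Big)\ge-I(u)-\eta .
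\end{equation}

{\it Step 1: reduction to a pure initial phase.} Take an optimal system of curves. An even number of them are present at time $0$. Pair these, and prolong each pair linearly backwards to a common point at time $-T_0$. This keeps the number of curves and adds $O(1/T_0)$ to the cost. The path $u$ extends to $[-T_0,T]$, and $u(-T_0)$ is constant.

On the event in \eqref{pure}, the field $h_\s$ stays uniformly close to $\pm m_\beta$, and the block averages relax to $\tanh\beta h_\s$. By stationarity and symmetry, with probability tending to $1/2$ the configuration at time $-T_0\e^{-2}$ lies in $\cR_\zeta$, has no fronts, and has the sign of $u(-T_0)$.

{\it Step 2: a schedule with separated curves.} Take a fine time grid containing the endpoints of all curves. On each grid interval the curves miss some point of $\mathbb T$. Cut the circle there and join the initial positions to the final ones by straight lines, preserving the order. By Jensen's inequality and monotone rearrangement, this does not increase the kinetic energy.

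At each end of a grid interval, replace a point $z$ of multiplicity $j$ by the points $z,z+r_0,\dots,z+(j-1)r_0$, with $r_0$ small. The straight lines are then at mutual distances at least $r_0$, and the energy changes by $O(r_0)$.

At a grid time, the multiplicity of a point changes by an even number, because $u$ is continuous. We realize this change by creating or annihilating pairs, one at a time, at the right end of the corresponding group. The total number of fronts created is at most the number of curves. If the grid is fine and $r_0$ is small, the phases determined by this schedule stay within $\eta/2$ of $u$.

{\it Step 3: following the schedule.} Choose $\delta\ll r_0$, then $K$, $\zeta$ and $v_0$ as in Proposition~\ref{step}, and then $d_0$. Let $V\ge1$ bound the slopes of the lines. On each grid interval we apply Proposition~\ref{step} repeatedly, with $v=V\e$ and with $v_i$ equal to $\e$ times the slopes. This is allowed because $d=o(\e^{-1})$, and $\theta=o(\e^{-2})$ makes the rounding of times irrelevant. The total cost is at most the kinetic energy of the schedule plus $O(\delta)$. The accumulated error in the macroscopic positions is $O(\delta)$.

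At the grid times we use Lemma~\ref{pair} and \eqref{sep}. A creation costs at most $2\beta F+O(\delta+r_0+1/d_0)$, and an annihilation $O(r_0+1/d_0)$. Each delays the schedule by a macroscopic time $O(r_0)$.

Every stage ends in $\cR_\zeta$, and its bound is uniform in the configuration from which it starts. By the Markov property the bounds multiply. For $T_0$ large and $r_0,\delta,\zeta,1/d_0$ small, we obtain \eqref{lb}. This completes the proof of Theorem~\ref{t1}. \qed

\section{Proofs of the remaining results}\label{others}

{\it Proof of Theorem~\ref{t2}.} Suppose that the upper bound holds, and pass to a sequence with $\e^{-1}\ge e^{2\lambda/\g}$, where $0<\lambda<\beta F/2$. The zeros of $I$ are the two constant paths. Hence there is $\eta_\g\to0$ such that the event $\{\|u_\g(0)-m_\beta\|_1\le\eta_\g\}$ has probability tending to $1/2$. On this event, by translation invariance, $h_\s$ converges to $m_\beta$ in probability near any given site.

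The variables $\s(x)-\tanh\beta h_\s^x$ have conditional mean zero given the other spins, so their covariances are $O(\g)$. It follows that, on the same event, $\s$ itself converges weakly to $m_\beta$ in probability near any given site.

Let $\delta\ll\lambda$, and take $\ell$ and $\mathcal U$ from Lemma~\ref{static}(ii). For a site $x$ let $x'$ be a site nearest to its antipode. Let $E_x$ be the event that $\vartheta_x\s$ and $\vartheta_{x'}\s$ belong to $\mathcal U$ and that $|\int u_\g(0)|\le m_\beta L/2$. Start from the typical configurations just described. Reverse the spins on one of the arcs between $x$ and $x'$, and insert instantons in long fixed intervals around these two points. By \eqref{LP}, each insertion costs at most $\beta F+\delta$. Thus
\[
\mu(E_x)\ge\tfrac14e^{-2(\beta F+\delta)/\g}.
\]
Choose $\lfloor e^{\lambda/\g}\rfloor$ sites $x$ in a quarter of the circle, at mutual distances greater than $2\ell+3$. For two of them, Lemma~\ref{static}(ii) gives $\mu(E_x\cap E_y)\le e^{-4(\beta F-\delta)/\g}$. By Bonferroni's inequality,
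\[
\liminf\g\ln\mu\Big(\bigcup_xE_x\Big)\ge\lambda-2\beta F-2\delta>-2\beta F .
\]
But $I\ge2\beta F$ on the closed set $\{|\int u(0)|\le m_\beta L/2\}$. This is a contradiction. \qed

\medskip
{\it Proof of Theorem~\ref{t3}.} The assumptions imply \eqref{H} and the conditions on $\ell_\g$ in Section~\ref{motion}, and $\s_0\in\cR_\zeta$ for every fixed $\zeta$. For the lower bound, omit Step 1 of the proof of \eqref{lb} and treat $0$ as a grid time. The number of fronts created is now at most the number of curves minus $n_0$.

For the upper bound, let $B$ be the set of configurations with the same block averages as $\s_0$. Replacing $J$ by its block averages and using Stirling's formula gives
\[
\g\ln\mu(B)\ge-\beta\cF(m_\g(\s_0))-C\Big(\frac{\ell_\g}\e+\frac{\g|\ln\g|}{\ell_\g\e}\Big)=-n_0\beta F-o(1),
\]
where the free energy is computed on the circle. In the last step we used that the multi-instanton is a critical point of $\cF$ up to exponentially small terms, and that $m_\g(\s_0)$ differs from it by $o(1)$ in $L^2$.

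Each $\s'\in B$ is mapped to $\s_0$ by a permutation of the sites within the blocks. Apply this permutation to the process started at $\s'$. It changes $u_\g$ by $O(\ell_\g)$. The resulting process starts at $\s_0$, and its rates differ from $c$ by factors $1+O(\ell_\g)$. For every $k>1$, the density of $P_{\s_0}$ with respect to its law therefore has $k$-th moment at most
\[
\exp(C_k\ell_\g^2N\e^{-2})=e^{o(1/\g)}.
\]
Let $\mathcal C$ be closed, and let $\mathcal C^\eta$ be the closed $\eta$-neighborhood of $\mathcal C$ intersected with $\{\|u(0)-\bar u\|_1\le\eta\}$. Use H\"older's inequality and average over $\s'\in B$:
\[
P_{\s_0}(u_\g\in\mathcal C)\le e^{o(1/\g)}\Big(\frac{P_\mu(u_\g\in\mathcal C^\eta)}{\mu(B)}\Big)^{1-1/k}.
\]
Apply Theorem~\ref{t1}, and then let $\eta\to0$ and $k\to\infty$. \qed

\medskip
{\it Proof of Corollary~\ref{cor}.} The minimum of $I$ on $\{u(0)=\bar u_0\}$ is $2\beta F$. By Theorem~\ref{t1} and the compactness of the level sets, it remains to minimize $I$ under the constraints $u(0)=\bar u_0$ and $u(T)=\bar u_R$.

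Create $n$ pairs at time $0$, at the points $2jR/(2n+1)$ with $1\le j\le n$. Let each pair open symmetrically, and let the interface at $0$ move to the right, all at speed $R/((2n+1)T)$. This costs $2\beta F+w_n(R,T)$.

Conversely, take an optimal system of curves for a minimizer. No curve ends at the place and time at which another begins, since joining them would lower the cost. So the curves begin in even numbers, and there are $2n+2$ of them for some $n\ge0$. One starts at $L/2$. Its kinetic energy is bounded independently of $L$, so it does not reach $[0,R]$ if $L$ is large. Every point of $(0,R)$ changes phase, and is thus visited by one of the other $2n+1$ curves. By the Cauchy--Schwarz inequality, their kinetic cost is at least $R^2/(2D(2n+1)T)$. Equality forces each of them to sweep a length $R/(2n+1)$ at constant speed during all of $[0,T]$. The concentration statement follows from the upper bound. \qed

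\appendix
\section{Properties of the mesoscopic functionals}\label{app}

The first proof uses the classical sliding method.

\begin{lemma}\label{class}
A stationary solution of \eqref{eqn} which tends to $m_\beta$ at both ends is constant. Every stationary solution with finite free energy belongs to $\cE$.
\end{lemma}

{\it Proof.} Every stationary solution satisfies $|m|\le m_\beta$. Two ordered stationary solutions which agree at one point agree everywhere, because $J>0$ on $(-1,1)$. Let $m$ tend to $m_\beta$ at both ends. Then $m>-m_\beta$. Choose $R$ such that $J*m>m_*$ outside $[-R,R]$, and write $\bar m_\xi=\bar m(\cdot-\xi)$.

If $m\ge\bar m_\xi$ on $[-R,R]$, then $m\ge\bar m_\xi$ everywhere. Indeed, otherwise $z=\bar m_\xi-m$ has a positive maximum at a point $x$ with $|x|>R$. There $J*\bar m_\xi>J*m>m_*$, so $z(x)\le q\,J*z(x)\le qz(x)$, which is absurd. The inequality $m\ge\bar m_\xi$ is then strict everywhere, since $m\ne\bar m_\xi$.

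So the set of $\xi$ such that $m\ge\bar m_\xi$ on $[-R,R]$ is both open and closed. It contains all large $\xi$, and hence all $\xi$. Letting $\xi\to-\infty$ gives $m=m_\beta$.

A stationary solution is Lipschitz. If its free energy is finite, it therefore has a limit in $\{\pm m_\beta\}$ at each end. The second claim follows from the first and from (K1). \qed

\begin{lemma}\label{PS}
Suppose that $\cF(m_k)$ is bounded, that each $m_k$ has exactly $n$ fronts, and that $r_k=m_k-\tanh\beta J*m_k\to0$ in $L^2(\R)$. Then $\cF(m_k)\to nF$.
\end{lemma}

{\it Proof.} A weak limit of translates of the $m_k$ is stationary and has finite free energy, so it lies in $\cE$. The convergence holds in $L^2_{\rm loc}$, because $J*m_k$ converges locally uniformly. Thus the fronts move apart, and the free energy within distance $R$ of each of them tends to $\cF_{[-R,R]}(\bar m)$.

Let $\Delta$ be a component of the set of points at distance greater than $R$ from all fronts. For $R$ and $k$ large, $|J*m_k|\ge m_*$ on $\Delta$, with constant sign, say positive. Then $z=m_k-m_\beta$ satisfies $|z|\le qJ*|z|+|r_k|$ on $\Delta$. Hence
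\[
(1-q)\|z\|_{L^2(\Delta)}\le\|z\|_{L^2(\partial\Delta)}+\|r_k\|_2 ,
\]
where $\partial\Delta$ is the outer collar of width one. If $\Delta$ is unbounded, apply this to bounded subintervals; the distant collar does not contribute in the limit, since $\cF(m_k)<\infty$. As $\phi_\beta(m)\le C(m-m_\beta)^2$, we get $\cF_\Delta(m_k)\le Ce^{-2\alpha R}+o(1)$. Let $k\to\infty$ and then $R\to\infty$. \qed

\medskip
{\it Proof of Lemma~\ref{meso}.} We may assume $\cA(m)<\infty$. Take $f=0$ in \eqref{action} and optimize over $g$. Since $c_++c_-\le1$, this gives
\begin{equation}\label{diss}
\cA(m)\ge\iint(\sqrt{c_+}-\sqrt{c_-})^2\ge\frac18\iint(m-\tanh\beta J*m)^2 .
\end{equation}
If $\cA(m)=0$, then $m_t\in\cE$ for a.e.\ $t$ by Lemma~\ref{class}, and for all $t$ by continuity.

Taking $g=0$ shows that $\partial_tm$ is a function with $\iint\Psi(\partial_tm)\le\cA(m)$. Here $\Psi$ is the Legendre transform of $f\mapsto\cosh2f-1$, which is superlinear. By approximation we may then use bounded measurable $f,g$ with compact support in \eqref{action}, writing $f\,\partial_tm$ for the first term. Put
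\[
\Pi=\tfrac12\ln(c_+/c_-)=\arctanh m-\beta J*m .
\]
On a compact set where $\Pi$ is bounded, choose $g=\Pi/2$ and $f=\frac12|\Pi|\sgn\partial_tm$. Elsewhere choose $f=g=0$. Since $2\sqrt{c_+c_-}\cosh\Pi=c_++c_-$, the integrand equals $\frac12|\Pi\,\partial_tm|$ on this set. Moreover $\partial_tm=0$ a.e.\ where $|m|=1$. Therefore
\[
\iint|\Pi\,\partial_tm|\le2\cA(m).
\]
For a bounded interval $\Delta$, the chain rule gives
\begin{align*}
\beta\cF_\Delta(m_t)-\beta\cF_\Delta(m_s)={}&\int_s^t\!\!\int_\Delta\Pi\,\partial_tm\\
&+\beta\int_s^t\!\!\int_{\Delta^c}\partial_tm(y)\int_\Delta J(x-y)\big(m(y)-m(x)\big)\,dx\,dy .
\end{align*}
The innermost integral is bounded and is supported in $\partial\Delta$. It tends to zero in measure as $\Delta\uparrow\R$, since the free energy is finite at each time. The bound on $\Psi(\partial_tm)$ gives uniform integrability, so the last term vanishes in the limit. Hence
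\[
\beta|\cF(m_t)-\cF(m_s)|\le2\cA(m)\qquad\text{for all }s,t .
\]
By \eqref{diss}, there are times $t_k\to+\infty$ and $s_k\to-\infty$ along which Lemma~\ref{PS} applies. The free energies converge to $n_+F$ and $n_-F$, and the lemma follows. \qed

\end{document}
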